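\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\title[Extending sections for fourfolds]
{Extending sections for fourfolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14G17, 14J35.}
\keywords{extension theorem, adjoint divisors, fourfolds, positive characteristic}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\NE}{\overline{NE}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{step}{Step}
\newtheorem{nasi}[thm]{}

\begin{document}

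\begin{abstract}
Let $S$ be a smooth prime divisor and $A$ an ample Cartier divisor on a smooth
projective variety $X$ of characteristic $p>0$, with $K_X+S+A$ nef.
We prove that, if $\dim X\leq 4$, then all sections of $m(K_S+A|_S)$ extend to $X$
for every $m\gg0$. We give counterexamples in every dimension at least $2p+1$.
In particular, dimension four cannot be replaced by five.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$,
let $S\subset X$ be a smooth prime divisor, and let $A$ be an ample Cartier divisor.
Set $L:=K_X+S+A$ and consider the restriction maps
$$\rho_m:H^0(X,mL)\to H^0(S,m(K_S+A|_S)).$$
If $k$ has characteristic zero and $L$ is nef, Kodaira vanishing makes every $\rho_m$ surjective.
In positive characteristic, $\rho_1$ need not be surjective even on a surface
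\cite[Example~4.4]{T1}. For large $m$, Tanaka proved the following.

\begin{fact}[{\cite[Theorem~0.4]{T1}}]\label{0known}
Assume that ${\rm char}\,k>0$, that $\dim X=3$, that $L$ is nef, and that
$\kappa(S,L|_S)\neq0$. Then $\rho_m$ is surjective for every $m\gg0$.
\end{fact}

We determine the dimensions in which such a statement holds in all characteristics.
No condition on $\kappa(S,L|_S)$ is needed.

\begin{thm}[cf. Theorem~\ref{main}]\label{0main}
Let $k$ be an algebraically closed field of any characteristic $p>0$.
Let $X$ be a smooth projective variety over $k$ with $\dim X\leq4$.
Let $S$ be a smooth prime divisor and $A$ an ample Cartier divisor such that
$K_X+S+A$ is nef. Then there is $m_0$ such that $\rho_m$ is surjective for every
integer $m\geq m_0$.
\end{thm}

\begin{cor}[cf. Corollary~\ref{threefolds}]
If $\dim X=3$, the same conclusion holds without assuming that $K_X+S+A$ is nef.
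\end{cor}

\begin{thm}[cf. Theorem~\ref{cex}]\label{0cex}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $n\geq2p+1$.
There are $X$, $S$, $A$ as above with $\dim X=n$ such that $K_X+S+A$ is semi-ample
and $\rho_m$ is not surjective for any $m\geq1$.
In particular, Theorem~\ref{0main} fails for fivefolds in characteristic two.
\end{thm}

Our $m_0$ is not effective, and for odd $p$ we do not decide the range $5\leq n\leq2p$.

We now outline the proof of Theorem~\ref{0main}.
The divisor $L|_S$ defines a contraction $g:S\to T$.
The method of \cite{T1} lifts the sections in the image of the trace map of Frobenius.
It works when $g$ is birational, but in general the trace map can be zero
\cite[Theorem~8.3]{T1}. In its place we use the vanishing
$$R^1g_*\MO_S(N)=0\quad\text{for every $g$-nef Cartier divisor }N,$$
which we prove for threefolds in all characteristics.
If $-S|_S$ is $g$-nef, this extends sections to a formal neighborhood of $S$, and a
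criterion valid in every dimension then produces global sections.
To reach that situation we contract the extremal rays $R$ with $L\cdot R=0$ and
$S\cdot R>0$. On a fourfold no flips occur. If we meet a ray of fiber type, the problem
reduces to a vanishing on its generic fiber. This last vanishing is what fails in
dimension five.

\begin{nasi}[Overview of contents]
Section~1 fixes notation and lists the results that we quote.
Sections~2 and~3 contain the vanishing theorems for del Pezzo surfaces and for threefolds.
Section~4 treats the case where $L|_S$ is big.
Section~5 gives the passage from formal to global sections.
In Section~6 we contract the $S$-positive rays.
Theorem~\ref{0main} is proved in Section~7 and Theorem~\ref{0cex} in Section~8.
\end{nasi}

\begin{nasi}[Overview of related literature]
{\em Extension theorems}.
Lifting by the trace map is due to Schwede \cite{Sch}, and Section~4 follows \cite{T1}.
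The case $\kappa=0$ omitted in Fact~\ref{0known} follows from basepoint free theorems
for divisible $m$ if $p>5$ \cite{BW}, and for all large $m$ if $p\gg0$ and
$L\not\equiv0$ \cite{Ber2}. For general plt pairs, the
Hacon--M\textsuperscript{c}Kernan extension theorem fails \cite{CT1}, \cite{Ber1}.

{\em Contractions and semi-ampleness}.
The list in Proposition~\ref{contraction} is familiar from complex adjunction theory
\cite{BS}, and its proof uses an argument of Mori and Mukai \cite{MM}.
Section~5 combines Artin approximation with the lifting and gluing methods of
Keel \cite{Kee} and Cascini--Tanaka \cite{CT2}.

{\em Counterexamples}.
The varieties in Theorem~\ref{0cex} are Moret-Bailly families \cite{MB}, studied in higher
dimensions in \cite{RS} and \cite{PZ}. What we add is the divisor $S$.
Regular del Pezzo surfaces with $-K\sim2H$ and $H^1(-H)\neq0$, which
Lemma~\ref{index-two} excludes over function fields of surfaces, appear in \cite{T4}.
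\end{nasi}

\section{Notation and known results}

We work over an algebraically closed field $k$ of characteristic $p>0$.
In Sections~1--7 we assume that $k$ is uncountable, which is harmless for
Theorem~\ref{0main}. A {\em contraction} is a proper morphism $f$ with $f_*\MO=\MO$.
We write $\Fr$ for the absolute Frobenius.
For a nef divisor $M$ on $X$, we set $\Phi(M):=\NE(X)\cap M^\perp$.

A prime divisor $F$ on a smooth threefold is {\em special} if $(F,\MO_F(F))$ is
$(\PP^2,\MO(-1))$, $(\PP^2,\MO(-2))$, or an integral quadric in $\PP^3$ with $\MO(-1)$.
Distinct special divisors $F,F'$ are disjoint: the effective divisor $F'|_F$ is nef,
whereas $F'$ is negative on every curve in $F'$.

\begin{fact}[\cite{Mor}, {\cite[Theorem~1.1]{Kol1}}]\label{rays}
Every $K$-negative extremal ray of a smooth projective threefold can be contracted.
The contraction maps to a point or a curve, or is a flat conic bundle over a smooth
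surface, or is the blowup of a smooth curve in a smooth projective threefold, or contracts
a special divisor to a point.
\end{fact}

\begin{fact}\label{fano}
A smooth Fano threefold $S$ satisfies Kodaira vanishing \cite{KT}.
Moreover, $H^1(S,-N)=0$ if $N$ is a nef Cartier divisor with $N^2\not\equiv0$
{\rm(\cite{Kaw}, \cite[Theorem~2.4]{T3})}.
\end{fact}

\begin{fact}\label{tame}
Let $V$ be a regular del Pezzo surface such that $H^0(V,\MO_V)$ is the function field of a
curve over $k$. Then $V$ is geometrically integral over this field and $H^1(V,\MO_V)=0$.
\end{fact}

Indeed, the first assertion is \cite[Lemma~7.2]{Bad}. If $H^1(\MO_V)\neq0$, then
$\rho(V)=1$ by \cite{BM}. Hence $V$ is geometrically normal by \cite[Theorem~14.1]{FS},
and then $H^1(\MO_V)=0$ by \cite{HW}.

\begin{fact}[{\cite[Theorems~1.4 and~2.9]{CTX}}]\label{nefred}
A nef divisor $M$ on a normal projective variety $X$ has a nef reduction. This is a
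contraction $U\to V$ from a dense open subset such that a curve through a very general point
is $M$-trivial exactly when it lies in a fiber. Set $n(M):=\dim V$.
If $X$ is smooth, $M-K_X$ is big and $n(M)=\dim X$, then $M$ is big.
\end{fact}

The next inequality follows from the deformation estimate \cite[II.1.3]{Kol2} and bend and
break; see \cite[IV.2.6 and II.4.21]{Kol2}. Here $\Loc(V)$ is the union of the curves of a
family $V$, and $V_y$ consists of the members through $y$.

\begin{fact}\label{IW}
Let $\ell$ be a rational curve on a projective variety $Y$. Assume that $\ell$ meets the
smooth locus, that $Y$ is a local complete intersection along $\ell$, and that $\ell$ is not
numerically a sum of two or more rational curves. Then $\ell$ belongs to a proper irreducible
family $V$ of rational curves such that, for every $y\in\Loc(V)$,
$$\dim\Loc(V)+\dim\Loc(V_y)\geq\dim Y-1-K_Y\cdot\ell,$$
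and every curve in $\Loc(V_y)$ is numerically proportional to $\ell$.
\end{fact}

\begin{lem}\label{cone}
Let $X$ be smooth and projective, and let $S$ be zero or a smooth prime divisor.
Let $M$ be nef, with $aM-K_X-S$ ample for some $a>0$.
Then $\Phi(M)$ is spanned by finitely many rational curves.
If a $\Q$-divisor $N$ is nonnegative on $\Phi(M)$, then for $b\gg0$ the divisor $N+bM$ is nef
and $\Phi(N+bM)=\Phi(M)\cap N^\perp$.
\end{lem}

\begin{proof}
Set $H:=\frac12(aM-K_X-S)$ and let $R$ be an extremal ray with $(K_X+S+H)\cdot R<0$.
If $S\cdot R\geq0$, it is $(K_X+H)$-negative. Otherwise it is the image of a
$(K_S+H|_S)$-negative extremal ray of $S$. By Mori's cone theorem on $X$ and on $S$, there are
finitely many such $R$, each spanned by a rational curve.
On all other extremal rays we have $aM\geq H$. Both assertions follow.
\end{proof}

In particular, if $M=\mu^*M'$ for a contraction $\mu$ to a projective variety, then
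$\Phi(M')=\mu_*\Phi(M)$.

\section{Vanishing on del Pezzo surfaces}

This section contains two applications of Ekedahl's covering
(\cite{Eke}, \cite[II.6]{Kol2}), which we recall.
Let $V$ be an integral Gorenstein projective surface over a field of characteristic $p$, and
let $D$ be an ample Cartier divisor with $H^1(V,-D)\neq0$. Replacing $D$ by some $p^eD$, we may
assume $H^1(V,-pD)=0$. A nonzero class in $H^1(V,-D)$ then gives a finite flat cover
$\pi:Y\to V$, locally of the form $z^p=u$, with
\begin{equation}\label{cover}
K_Y=\pi^*(K_V-(p-1)D),\qquad\chi(\MO_Y)=\sum_{j=0}^{p-1}\chi(V,jD).
\end{equation}
If the class remains nonzero on the normalization of $V$, then $Y$ is integral.

\begin{lem}\label{dP}
Let $V$ be an integral Gorenstein projective surface over an algebraically closed field of
characteristic $p$, with $-K_V$ ample and $H^1(\MO_V)=0$.
Then $H^1(V,-D)=0$ for every ample Cartier divisor $D$.
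\end{lem}

\begin{proof}
Let $\nu:V^\nu\to V$ be the normalization. We claim that $H^1(V,-D)$ injects into
$H^1(V^\nu,-\nu^*D)$. Suppose that $V$ is not normal, and let $C\subset V^\nu$ and
$\Gamma\subset V$ be the conductors. By \cite[Theorem~1.1]{Rei}, we have $\chi(\MO_{V^\nu})=1$,
and $C$ is a plane conic with respect to $-\nu^*K_V$. Duality gives
$$\nu_*\MO_{V^\nu}/\MO_V=\nu_*\MO_C/\MO_\Gamma\simeq\omega_\Gamma(-K_V).$$
Thus the Cohen--Macaulay curve $\Gamma$ has degree one and $\chi(\MO_\Gamma)=1$.
So $\Gamma\simeq\PP^1$, and the displayed sheaf is $\MO_{\PP^1}(-1)$.
Its twist by $-D$ has no sections, which proves the claim.

If the lemma fails, we therefore obtain an integral $Y$ as in (\ref{cover}).
Since $-K_Y$ is ample, $\chi(\MO_Y)\leq1$. But $\chi(V,jD)\geq1$ for $j\geq0$ by
Riemann--Roch, a contradiction.
\end{proof}

\begin{lem}\label{index-two}
Let $V$ be a regular projective surface over $K=H^0(V,\MO_V)$, where $[K:K^p]\leq p^2$.
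Assume that $-K_V\equiv A_1+A_2$ with $A_1,A_2$ ample and Cartier.
Then $H^1(V,-D)=0$ for every ample Cartier divisor $D$.
\end{lem}

\begin{proof}
Otherwise take an integral $Y$ as in (\ref{cover}). Let $K':=H^0(Y^\nu,\MO)$, and let $\bar Y$
be the normalization of $(Y^\nu\otimes_{K'}\bar K)_{\rm red}$.
By the conductor formula and \cite[Theorem~1.1]{T2}, applied to the regular locus of $Y^\nu$,
the pull-back of $K_Y$ is $K_{\bar Y}+\Gamma$ with $\Gamma\geq0$.
Moreover, $\Gamma=0$ only if $Y$ is normal and geometrically normal over $K'$.

Hence, on the minimal resolution of $\bar Y$, the divisor $-K$ is numerically the sum of an
effective divisor and $p+1$ nef and big Cartier divisors. This surface has Kodaira dimension
$-\infty$ and admits no ruling, so it is $\PP^2$. It follows that $p=2$, that $\Gamma=0$, and
that $A_1,A_2,D$ pull back to lines. So $Y$ is a form of $\PP^2$ over $K'$.

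Set $\delta:=[K':K]$. Computing over $K$, we get $2D^2=\delta$ and
$$\delta=\chi(\MO_Y)=2\chi(\MO_V)+\tfrac32D^2=2\chi(\MO_V)+\tfrac34\delta.$$
Thus $8$ divides $\delta$. On the other hand, $K'^2\subset K$, because squares of rational
functions on $Y$ lie in $K(V)$. So $\delta\leq4$, a contradiction.
\end{proof}

\section{Adjoint contractions of threefolds}

Throughout this section, $S$ is a smooth projective threefold and $M$ is a nef Cartier divisor
such that $aM-K_S$ is ample for some $a>0$.
Equivalently, $-K_S$ is positive on $\Phi(M)\setminus\{0\}$.

\begin{prop}\label{contraction}
There is a contraction $g:S\to T$ such that $M$ is the pull-back of an ample Cartier divisor.
If $T$ is a curve, then $g$ has no multiple fibers.
If $M$ is big, then every closed point $t\in T$ has a neighborhood $T_0$ such that
$g^{-1}(T_0)$ is $F$-split, and over which $g$ is an isomorphism or one of the following:
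\begin{enumerate}
\item[(A)] the contraction of one special divisor to $t$;
\item[(B)] the blowup of a smooth curve in a smooth threefold;
\item[(C)] the blowup of a smooth point $t$, followed by that of the proper transform of a
smooth curve through $t$;
\item[(D)] the blowup of a smooth point $t$, followed by that of a line in the exceptional plane.
\end{enumerate}
\end{prop}

In case (A), formal functions show, as in \cite{Mor}, that $g$ is the blowup of $t$.
The point $t$ is smooth for $(\PP^2,\MO(-1))$ and is a hypersurface singularity for a quadric.
For $(\PP^2,\MO(-2))$, the divisor $K_T$ is not Cartier at $t$.
In case (C) the fiber is $\mathbb F_1$. In case (D) it is the union of a plane with normal bundle
$\MO(-2)$ and a surface $\mathbb F_2$, meeting along a line which is the negative section of
$\mathbb F_2$.

\begin{proof}
\setcounter{step}{0}
\begin{step}
Assume $n(M)\leq1$. If $M\equiv0$, then $S$ is Fano and $h^0(M)=\chi(\MO_S)=1$ by
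Fact~\ref{fano}, so $M\sim0$.

If $n(M)=1$, the nef reduction extends to a morphism $g$ onto a curve. By Fact~\ref{tame}, its
generic fiber has $\chi(\MO)=1$, so $M$ is trivial there by Riemann--Roch. By Zariski's lemma,
$M$ is linearly equivalent to a rational combination of fibers. If $cZ$ is a fiber, then
$Z|_Z\equiv0$ and $1=\chi(\MO_{cZ})=c\chi(\MO_Z)$. So there are no multiple fibers and the
combination is integral.
\end{step}

From now on $n(M)\geq2$, and we use induction on $\rho(S)$.

\begin{step}
Assume that a ray of $\Phi(M)$ gives the blowup $\phi:S\to\bar S$ of a curve $\Gamma$, whose
exceptional divisor $F$ is not an $M$-trivial special divisor. Write $M=\phi^*\bar M$.
An $\bar M$-trivial curve $C\neq\Gamma$ with proper transform $\tilde C$ satisfies
\begin{equation}\label{meet}
-K_{\bar S}\cdot C\geq1+F\cdot\tilde C.
\end{equation}
Suppose that $\bar M\cdot\Gamma=0$ and $K_{\bar S}\cdot\Gamma\geq0$. Then $-K_S|_F$ is ample and
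$$0<K_S^2\cdot F=-K_{\bar S}\cdot\Gamma+2-2g(\Gamma).$$
So $F$ is a rational scroll of degree two and is special, contrary to our assumption.
Hence $-K_{\bar S}$ is positive on $\Phi(\bar M)\setminus\{0\}$, and induction gives $\bar S\to T$.

Let $M$ be big, and suppose that $\Gamma$ meets the fiber of $\bar S$ over $t$.
If $\bar S\to T$ is an isomorphism there, we get (B).
By (\ref{meet}), $\Gamma$ meets no other curve of anticanonical degree one in the fiber.
This excludes the types (C) and (D) for $\bar S\to T$, and also (A) unless the divisor is
$(\PP^2,\MO(-1))$. In that case (\ref{meet}) shows that $\Gamma$ is a line or meets the plane
transversally in one point, giving (D) or (C). For type (B), $\Gamma$ must be the fiber.
Then $g$ is the blowup of the product of the ideals of $t$ and of a smooth curve, which is (C).
\end{step}

\begin{step}
Assume that there is no ray as in Step~2. Suppose first that $\Phi(M)$ has a ray of fiber type.
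Since $n(M)\geq2$, it gives a conic bundle $\phi:S\to Y$, and $M=\phi^*M_Y$.
A special divisor contains no $\phi$-contracted curve, so it dominates $Y$ and is not $M$-trivial.
A second ray of fiber type would cover $Y$ by $M_Y$-trivial curves, giving $n(M)\leq1$.
Thus $\Phi(M)$ is a single ray and $M_Y$ is ample.

Otherwise the exceptional divisors $F_i$ of the rays are special and $M$-trivial, hence disjoint,
and $bM-\sum F_i$ is ample for $b\gg0$. Since $M|_{F_i}\sim0$, Keel's theorem
\cite[Theorem~0.2]{Kee} shows that $M$ is semi-ample. We are in case (A).
The divisor $M$ descends by formal functions, as $H^1(F_i,-jF_i)=0$ for all $j$.
\end{step}

\begin{step}
It remains to find the splittings. If $t$ is smooth, choose local coordinates $x,y,z$ for which
the centers of the blowups are coordinate strata. The splitting of $T_0$ given by
$(dx\wedge dy\wedge dz/xyz)^{1-p}$ then extends to $g^{-1}(T_0)$.

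In case (A), the special divisor $F$ is toric, so it has a splitting in $H^0(F,(1-p)K_F)$.
This lifts to a section of $(1-p)(K_S+F)$ near $F$, because $H^1(F,(1-p)K_F-jF)=0$ for all $j$.
The resulting map $\Fr_*\MO_S\to\MO_S$ sends $1$ to a function equal to $1$ on $F$.
This function is a unit after shrinking $T_0$.\qedhere
\end{step}
\end{proof}

\begin{prop}\label{vanishing}
If $N$ is a $g$-nef Cartier divisor, then $R^1g_*\MO_S(N)=0$.
\end{prop}

\begin{proof}
The divisor $D:=N-K_S$ is $g$-ample. If $T$ is a point, use Fact~\ref{fano}.
Otherwise fix a closed point $t\in T$. If $T$ is a curve and the fiber over $t$ is irreducible,
then this fiber is an integral Gorenstein del Pezzo surface with $\chi(\MO)=1$.
We then conclude by Lemma~\ref{dP}, duality and base change.

In the remaining cases we claim that, for $q\geq2$,
\begin{equation}\label{R2}
R^2g_*(\Omega_S^2(qD))_t=0.
\end{equation}
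The Cartier operator gives an exact sequence
$\Fr_*\Omega^2_S\to\Fr_*\omega_S\to\omega_S\to0$, and the fibers have dimension at most two.
So (\ref{R2}) implies that $R^1g_*\omega_S(p^{e+1}D)_t\to R^1g_*\omega_S(p^eD)_t$ is surjective
for all $e\geq0$, and the proposition follows from Serre vanishing.

By formal functions, it suffices to prove $H^2(Z,\Omega_S^2(qD)|_Z)=0$ for every divisor $Z>0$
supported in $g^{-1}(t)$. By induction on $Z$, it is enough to find a prime component $F$ of $Z$
for which
\begin{equation}\label{H0}
H^2(F,\Omega^2_S(qD+F-Z)|_F)^\vee=H^0(F,\Omega_S^1(Z-qD)|_F)
\end{equation}
vanishes.

If $Z$ is negative on an extremal ray of $\Phi(M)$, let $F$ be the exceptional divisor of that ray.
Let $C\subset F$ be a general ruling if $F$ is contracted to a curve, a general line if it is a plane,
and a general conic if it is a quadric contracted to a point. Then $\Omega_S^1|_C$ is filtered by
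the line bundles $\MO_C(-F)$, $N_{C/F}^\vee$ and $\omega_C$. These have degree at most $2$, while
$(Z-qD)\cdot C\leq-3$. So (\ref{H0}) vanishes.

If $Z$ is $g$-nef, restrict to a general hyperplane section. Negativity of exceptional curves and
Zariski's lemma show that $T$ is a curve and that $Z$ is proportional to the fiber.
This fiber is reducible, so each component is negative on some extremal ray and is its exceptional
divisor. As special divisors are disjoint, some component $F$ is contracted to a curve by its ray.
On a ruling $C$ of $F$ the three degrees are at most $1$, while $(Z-qD)\cdot C\leq-2$.
Again (\ref{H0}) vanishes.
\end{proof}

The next lemma will allow us to round half-integral divisors.

\begin{lem}\label{planes}
Let $F=\sum F_i$ be a sum of distinct $M$-trivial planes with normal bundle $\MO(-2)$.
Then each extremal ray $R$ of $\Phi(M)$ contains a curve $C$ with $F\cdot C\leq1$.
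\end{lem}

\begin{proof}
We may assume $F_1\cdot R>0$. Let $\ell\subset F_1$ be a line.
The contraction $\phi$ of $R$ is finite on $F_1$, so it is a conic bundle or the blowup of a curve.
Note that, if $S$ is Fano, then $h^0(-K_S)=\frac12(-K_S)^3+3>3=h^0(F_1,-K_S)$, so that
$|-K_S-F_1|\neq\emptyset$.

If $\phi$ is a conic bundle, then $\NE(S)$ is spanned by $\ell$ and $R$.
Hence $S$ is Fano, $F=F_1$, and $\phi|_{F_1}$ has degree at most two.
If the degree were two, then $K_{F_1}$ would be a pull-back and $K_{F_1}^2=9$ would be even.
So the degree is one.

Now let $\phi$ be the blowup of a curve of genus $\gamma$, with exceptional divisor $F'$ and ruling $C$.
Every component of $F|_{F'}$ has negative self-intersection, and $F'$ has at most one such curve.
So $F_1$ is the only $F_i$ meeting $F'$. Set $e:=F_1\cdot C$ and $d:=F'\cdot\ell$, and suppose $e\geq2$.
The plane curve $\Gamma:=F_1|_{F'}$ has degree $d$, and on $F'$ we have $\Gamma^2=-2d$ and
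$K_{F'}\cdot\Gamma=d(d-1)$. On a $\PP^1$-bundle, $K\cdot\Gamma=-\Gamma^2/e+e(2\gamma-2)$. Therefore
\begin{equation}\label{de}
d(d-1)=2d/e+e(2\gamma-2).
\end{equation}
If $d\leq2$, then $\gamma=0$ and (\ref{de}) is impossible. So $d\geq3$.
Then $F_1+eF'$ is nef and big, and $M$ is numerically trivial on its support.
Hence $M\equiv0$ and $S$ is Fano. Take a member of $|-K_S|$ with coefficients $x\geq1$ along $F_1$
and $y$ along $F'$. Intersecting with $C$ and $\ell$ gives $1\geq ex-y$ and $1\geq dy-2x$.
Thus $d+1\geq de-2$, which forces $(d,e)=(3,2)$. This also contradicts (\ref{de}).
\end{proof}

\section{Extension when the restriction is big}

Here, and in Sections~6 and~7, we fix a smooth projective fourfold $X$, a smooth prime divisor $S$,
and an ample Cartier divisor $A$ such that $L=K_X+S+A$ is nef.
We write $g:S\to T$ for the contraction defined by $L|_S$.

\begin{prop}\label{big}
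If $L|_S$ is big, then for every $m\gg0$ the map $\rho_m$ is surjective and $|mL|$ has no
basepoint on $S$.
\end{prop}

\begin{proof}
Let $B$ be the kernel of the trace map $\Fr_*\omega_S\to\omega_S$, and set $D_m:=A+(m-1)L$.
By Proposition~\ref{contraction}, $B$ is a direct summand of $\Fr_*\omega_S$ locally over $T$.
So $R^1g_*B(p^eA)=0$ for all $e\geq0$ by Proposition~\ref{vanishing}.
For each fixed $e$, Serre vanishing on $T$ gives $H^1(S,B(p^eD_m))=0$ for $m\gg0$.
For $e\gg0$, Fujita vanishing \cite{Fuj} gives the same for all $m\geq1$.
Hence, for $m\gg0$ and every $e$, the right vertical trace map is surjective in the commutative
diagram of \cite[Section~2]{T1}:
$$\begin{CD}
H^0(X,K_X+S+p^eD_m)@>>>H^0(S,K_S+p^eD_m)\\
@VVV @VVV\\
H^0(X,mL)@>\rho_m>>H^0(S,mL).
\end{CD}$$
The upper arrow is surjective for $e\gg0$ by Serre vanishing, so $\rho_m$ is surjective.
Finally, $|mL|_S|$ is basepoint free for $m\gg0$ by Proposition~\ref{contraction}.
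\end{proof}

\section{From formal functions to global sections}

The following criterion holds in every dimension and does not involve the canonical divisor.

\begin{prop}\label{criterion}
Let $X$ be a normal projective variety, $L$ a nef Cartier divisor, and $W\subsetneq X$ a nonempty
connected closed subscheme. Assume the following.
\begin{enumerate}
\item There is $\epsilon>0$ such that $\deg\gamma^*L\geq\epsilon\deg\gamma^{-1}(W)$ for every
morphism $\gamma$ from a smooth projective curve to $X$ whose image is not contained in $W$.
\item On the formal completion of $X$ along $W$, the line bundle $L$ is trivial, and finitely many
global functions $f_1,\dots,f_r$ generate an ideal of definition.
\end{enumerate}
Then, for every closed subset $C$ disjoint from $W$, some positive multiple of $L$ has a section
which vanishes on $C$ and nowhere on $W$.
\end{prop}

\begin{proof}
Condition (1) depends only on the support of $W$, up to changing $\epsilon$.
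It implies that a connected closed subset which meets $W$, and on which $L\equiv0$, lies in $W$.

\setcounter{step}{0}
\begin{step}
We construct a contraction on an \'etale neighborhood of $W$.

By Grothendieck's existence theorem, the formal graph of $(f_1,\dots,f_r)$ comes from a closed
subscheme of $X\times\Spec k[[x_1,\dots,x_r]]$. It is locally defined by $r$ equations, and $L$ is
trivial on it. These are finitely presented data. By Artin approximation \cite[Theorem~1.12]{Art},
there are an affine \'etale neighborhood $(V,0)\to(\mathbb A^r,0)$ and a closed subscheme
$Y\subset X\times V$ with the same two properties, which agrees with the graph modulo
$(x_1,\dots,x_r)^2$.

This congruence shows that $u:Y\to X$ is unramified along the fiber over $0$.
Since $Y$ is locally defined by $r$ equations, $u$ is \'etale there.
Shrinking $V$, we may assume that $u$ is \'etale.
Let $Y\to Z$ be the Stein factorization of $Y\to V$. We regard its fibers $Y_z$ as connected closed
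subsets of $X$. One of them, $Y_{z_0}$, is $W$.
\end{step}

\begin{step}
We show that, after shrinking $Z$ around $z_0$, any two of the sets $Y_z$ are equal or disjoint.

The pairs $(z,z')$ such that $Y_{z'}$ meets $Y_z$ without being contained in it form a constructible
set. Suppose that $z_0$ lies in the closure of its first projection. Then there is such a pair over
$K=k((\tau))$, where $z$ extends to a $k[[\tau]]$-point centered at $z_0$, and where
$Y_z\cap Y_{z'}$ has a $K$-point $w$. Let $\mathcal F$ be the closure of $Y_{z'}$ in $X_{k[[\tau]]}$.
Its closed fiber is connected and meets $W$. Since $L$ is nef and is trivial on the generic fiber,
it is numerically trivial on the closed fiber. So the closed fiber lies in $W$.

Now $u$ identifies the completion of $Y$ along $Y_{z_0}$ with that of $X$ along $W$.
Hence $\mathcal F\to X$ lifts to $Y$, first formally and then by Grothendieck's existence theorem.
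By uniqueness of \'etale lifts, $w$ is sent into $Y_z$. Since $Y_{z'}$ is proper and connected and $Z$
is affine, all of $Y_{z'}$ is sent into $Y_z$. This is a contradiction.
\end{step}

\begin{step}
We descend the contraction to $U:=u(Y)$.

Let $Y\times_XY\to\mathcal R\to Z\times Z$ be the Stein factorization. By Step~2, each reduced closed
fiber of the first map is sent isomorphically onto a reduced fiber of $Y\to Z$ by either \'etale
projection. By formal functions, both projections $\mathcal R\to Z$ are \'etale and
$Y\times_XY=Y\times_Z\mathcal R$. The finite map $\mathcal R\to Z\times Z$ is injective and unramified,
so $\mathcal R$ is a closed \'etale equivalence relation.

We obtain a separated algebraic space $\mathcal Z:=Z/\mathcal R$ and a contraction $f:U\to\mathcal Z$
with $Y=U\times_{\mathcal Z}Z$. We have $L|_U=f^*\mathcal L$ for a line bundle $\mathcal L$, and we may
take $W=f^{-1}(t)$ for a closed point $t$.
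\end{step}

We prove the following by noetherian induction on closed subsets $B\subset\mathcal Z$ containing $t$.
The case $B=\mathcal Z$ gives the proposition.
\begin{quote}
$(*)_B$ For every closed $C\supset X\setminus U$ disjoint from $W$, some positive multiple of $L$ has a
section on the reduced scheme $X_B:=f^{-1}(B)\cup C$ which vanishes on $C$ and nowhere on $W$.
\end{quote}
Removing $f(C\cap U)$ from $\mathcal Z$ and enlarging $C$, we may assume $C=X\setminus U$.
If $t$ is isolated in $B$, the assertion is clear. Otherwise let $B_1\ni t$ be an irreducible component
of dimension $b>0$.

\begin{step}
We construct a projective model $\bar Q$ of $B_1$ with a nef and big line bundle $\mathcal N$.

Choose a nonempty smooth affine scheme $Q\subset B_1\setminus\{t\}$, open in $B$, such that
$f^{-1}(Q)_{\rm red}$ is flat over $Q$ and contains an integral multisection which is finite and flat
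over $Q$, say of degree $d$. Using the Hilbert scheme of $X$ and Chow's lemma, choose a normal projective
compactification $\bar Q$ with two properties:
\begin{itemize}
\item the closures $\Sigma\subset\mathcal X\subset X\times\bar Q$ of the multisection and of
$f^{-1}(Q)_{\rm red}$ are flat over $\bar Q$;
\item $Q\to B_1$ extends to a proper morphism $h:Q^\circ\to B_1$ on an open subset $Q^\circ\subset\bar Q$.
\end{itemize}
Let $\pi:\mathcal X\to X$ and $q:\mathcal X\to\bar Q$ be the projections. Since $f$ and $h$ are proper,
$\pi^{-1}(U)=q^{-1}(Q^\circ)$, and $f\pi=hq$ there. Also $h^{-1}(Q)=Q$.
Let $\mathcal N$ be the norm of $\pi^*L|_\Sigma$ under $\Sigma\to\bar Q$. It is nef, and
$\mathcal N|_{Q^\circ}=h^*\mathcal L^{d}$.

Blow up the proper subscheme $h^{-1}(t)$ of $\bar Q$, with exceptional divisor $E$. On $E$, the bundle
$\mathcal N$ is trivial and $-E$ is nef. For a curve not in $E$, lift a finite cover to $\Sigma$ and apply (1).
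This shows that $\mathcal N-\epsilon E$ is nef. Hence
$$0\leq(\mathcal N-\epsilon E)^b=\mathcal N^b-\epsilon^b\operatorname{mult}_tB_1,$$
and $\mathcal N$ is big.
\end{step}

\begin{step}
We show that the natural isomorphism $\theta:q^*\mathcal N\to\pi^*\MO_X(dL)$ over $Q^\circ$ extends to an
isomorphism on the normalization $\mathcal X^\nu$.

It suffices to prove $\operatorname{div}(\sigma^*\theta)=0$ for every smooth projective curve
$\Gamma\to\bar Q$ meeting $Q$ and every lift $\sigma:\Gamma\to\mathcal X$. We may replace $\Gamma$ by finite covers.

We claim that this divisor does not depend on $\sigma$. The geometric generic fiber over $\Gamma$ is connected,
so two lifts are joined by a chain of curves in it. We thus reduce to two sections of a smooth projective
surface $P\to\Gamma$ with connected fibers which maps to $\mathcal X$. On $P$, the divisor of $\theta$ is vertical
and nef over $\Gamma$. By Zariski's lemma it is the pull-back of a $\Q$-divisor on $\Gamma$, which proves the claim.

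After a further cover, the cycle $\Sigma_\Gamma$ is a sum of $d$ sections $\sigma_i$. The definition of the norm
gives $\sum\operatorname{div}(\sigma_i^*\theta)=0$. So the common divisor is zero.
\end{step}

\begin{step}
We prove $(*)_B$. Write $c\mathcal N\sim H+G$ with $c>0$, $H$ ample and $G$ an effective Cartier divisor.
Shrink $Q$, keeping $\bar Q$, so that $\partial:=(\bar Q\setminus Q)_{\rm red}$ contains the support of $G$.
Let $s\in H^0(X_{B\setminus Q},mL)$ be given by induction.

We repeatedly replace $s$ by a $p^e$-th power, which extends to any prescribed thickening.
So we may take the norm $s_\partial\in H^0(\partial,m\mathcal N)$ of $\pi^*s$ on $\Sigma\times_{\bar Q}\partial$.
Since $s$ is constant on the fibers of $f$ and vanishes on $C$, the sections $\theta^mq^*s_\partial$ and $\pi^*s^d$
agree at all closed points of $\mathcal X^\nu$ over $\partial$.

By Fujita vanishing, there is $j$ such that $H^1(\bar Q,I_\partial(l\mathcal N-jG))=0$ for all $l\geq jc$.
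The ideal $I_\partial(-jG)$ defines a thickening of $\partial$. Thus, after taking another power, $s_\partial$ extends
to a section $\bar s$ on $\bar Q$.

The pair $(\theta^mq^*\bar s,\,s^d)$ is a section on $\mathcal X^\nu\sqcup X_{B\setminus Q}$ which is constant on the
closed fibers of the proper surjection to $X_B$. By descent for perfect schemes \cite[Theorem~4.1]{BhS}, a $p^e$-th power
of such a section comes from $X_B$. This proves $(*)_B$.\qedhere
\end{step}
\end{proof}

\section{Contracting the $S$-positive rays}

We return to the fourfold $X$ of Section~4. For a birational contraction $\mu:X\to X'$ to a normal projective variety,
we write $S',A',L'$ for the push-forwards of $S,A,L$.

\begin{dfn}
A point $x\in X'$ is a {\em half point} if $\mu$ is an isomorphism over a punctured neighborhood of $x$, and the reduced
fiber $E_x$ is $\PP^3$ with $\MO_{E_x}(E_x)=\MO(-2)$ and $\MO_{E_x}(S)=\MO(1)$.
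We then set $F_x:=E_x\cap S$. We call $\mu$ a {\em model} if the following hold.
\begin{enumerate}
\item[(M1)] $L'$ is Cartier, $L=\mu^*L'$, and $S'$ is a normal prime divisor. Every positive-dimensional fiber of $\mu$
contains a curve of $S$.
\item[(M2)] Every Weil divisor on $X'$ is Cartier away from the half points, and its double is Cartier.
\item[(M3)] $A'-\lambda S'$ is nonnegative on $\Phi(L')$ for some $\lambda>0$.
\end{enumerate}
\end{dfn}

The identity is a model. For any model, $-K_S$ is ample over $S'$, so $S\to S'$ is described by
Proposition~\ref{contraction}. Away from the half points, $S'$ and $K_{S'}$ are Cartier.
Hence $S'$ has only isolated hypersurface singularities there, and so does $X'$.

\begin{prop}\label{mmp}
There is a model satisfying one of the following.
\begin{enumerate}
\item[(I)] $-S'$ is nonnegative on $\Phi(L')$.
\item[(II)] There is a nef Cartier divisor $M'$ with $n(M')<4$ such that $R:=\Phi(M')$ is an extremal ray of $\Phi(L')$
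with $S'\cdot R>0$ and $A'\cdot R>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu$ be a model satisfying neither condition. We construct a model with smaller Picard number.

\setcounter{step}{0}
\begin{step}
We construct a contraction. Take $\lambda$ maximal in (M3). Then some extremal ray $R$ of $\Phi(L')$ satisfies
$A'\cdot R=\lambda S'\cdot R>0$. By Lemma~\ref{cone}, there is a nef Cartier divisor $M'$ with $\Phi(M')=R$ and $M'-L'$ nef.
Set $M:=\mu^*M'$. Then $M-K_X-S$ is ample. As (II) fails, $M$ is big by Fact~\ref{nefred}.

So there is a prime divisor $E\neq S'$ with $E\cdot R<0$, and it contains every curve in $R$.
For $b\gg0$, both $bM'-E$ and $bM'+S'$ are ample. The first shows that $M|_S$ is big, so Proposition~\ref{big} applies to $M$.
Thus the base locus of $|mM'|$ misses $S'$ for $m\gg0$, and the second shows that $M'$ is ample on that locus.
By the Zariski--Fujita theorem \cite{Fuj}, $M'$ is semi-ample.

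Let $\pi:X'\to X''$ be its contraction, and set $\mu'':=\pi\mu$. By Proposition~\ref{big}, $S'':=\mu''(S)$ is normal and
$S\to S''$ is the contraction of $M|_S$. Every nontrivial fiber of $\mu''$ meets $S$. We record a descent property.
\begin{quote}
$(\dagger)$ A $\mu''$-nef Cartier divisor $N$ on $X$ is trivial near each fiber of $\mu''$ on which it is numerically trivial.
\end{quote}
Indeed, Proposition~\ref{big} applies to $N+bM$ for all $b\gg0$. So every large multiple of $N+bM$ has a section which is
nonzero at one point of the fiber, hence on the whole fiber. Comparing consecutive multiples, and then consecutive $b$,
gives $(\dagger)$.
\end{step}

\begin{step}
Assume that no curve in $R$ passes through a half point. We show that the nontrivial fibers of $\pi$ have dimension at least
two and cover $E$, and that either $E\cdot\ell=-1$ for some curve $\ell$ in $R$, or $\pi(E)$ is a half point of $X''$.

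Let $\ell$ be a rational curve of minimal degree in $R$. Then
$$-K_{X'}\cdot\ell=A'\cdot\ell+S'\cdot\ell\geq2.$$
Fact~\ref{IW} gives a family with $\dim\Loc(V)+\dim\Loc(V_y)\geq5$.
Thus $\Loc(V)=E$ and $\dim\Loc(V_y)\geq2$ for all $y\in E$. In particular, $E$ avoids the half points and is Cartier.
Set $c:=-E\cdot\ell$. Applying Fact~\ref{IW} on $E$ to a general member of $V$, we obtain
$$6\geq2+A'\cdot\ell+S'\cdot\ell+c.$$

Suppose $c\geq2$. Then $c=2$ and $A'\cdot\ell=S'\cdot\ell=1$. Moreover, $E$ is covered by deformations of $\ell$ through one
smooth point $y$, so $\pi(E)$ is a point $x''$. If $S'^3\cdot E>1$, some nonzero section of $\MO_E(mS')$ would vanish to order
greater than $m$ at $y$, hence on all these curves. So $S'^3\cdot E=1$, and $F:=S'\cap E$ is integral.

We have $K_{S'}\equiv\frac12F$ over $S''$, so $K_{S''}$ is not Cartier at $x''$. By Proposition~\ref{contraction}, near $x''$ the
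morphism $S\to S''$ only contracts a plane with normal bundle $\MO(-2)$. By (M1), $\mu$ is an isomorphism over a neighborhood of $E$.
Now $F\simeq\PP^2$ is an ample Cartier divisor on $E$ with normal bundle $\MO(1)$. Since $E$ is Cohen--Macaulay and
$H^1(\PP^2,\MO(j))=0$, we get $H^1(E,jF)=0$ for all $j$. So the section ring of $F$ on $E$ is a polynomial ring and $E\simeq\PP^3$.
Thus $x''$ is a half point.
\end{step}

\begin{step}
Assume that a curve in $R$ passes through a half point $x$, and set $x'':=\pi(x)$. Let $\ell\subset E_x$ be a line.
We show that $\pi(E)=x''$, that the exceptional locus of $\mu''$ near $x''$ is the union of $E_x$ and the proper transform $\tilde E$ of $E$,
and that some contracted curve $\ell_1$ satisfies
\begin{equation}\label{matrix}
\begin{pmatrix}E_x\cdot\ell&\tilde E\cdot\ell\\E_x\cdot\ell_1&\tilde E\cdot\ell_1\end{pmatrix}
=\begin{pmatrix}-2&1\\1&-1\end{pmatrix}.
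\end{equation}

We begin with an observation. If the fiber of $S\to S''$ over $x''$ is larger than $F_x$, it is of type (D), say $F_x\cup\mathbb F_2$.
A ruling $\ell'$ of $\mathbb F_2$ meets $E_x$ without lying in it, so $\mu$ does not contract $\ell'$. Hence $\mu$ contracts no curve of
$\mathbb F_2$ outside $F_x$. By (M1), $x$ is then the only point above a neighborhood of $x''$ over which $\mu$ is not an isomorphism.

Some extremal ray $R_1$ of $\Phi(M)$ has $E_x\cdot R_1>0$. Suppose $S\cdot R_1<0$. Then $R_1$ is spanned by a curve of $S$ meeting $F_x$ and
not contained in it. The observation applies, and $\ell'$ spans $R_1$ by extremality. But then
$0<\mu^*S'\cdot\ell'=S\cdot\ell'+\frac12<0$. So $S\cdot R_1\geq0$, and hence $K_X\cdot R_1<0$.

Apply Fact~\ref{IW} on $X$ to a minimal rational curve $\ell_1$ in $R_1$. Each $\Loc(V_y)$ is a curve, since a surface in it would meet
$E_x$ along a curve in $R_1$. As $M$ is big, $\Loc(V)\neq X$. So $-K_X\cdot\ell_1=1$ and $\Loc(V)$ is a divisor. It meets $E_x$ and differs
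from it, so it is not $\mu$-exceptional and equals $\tilde E$. All curves of $V$ meet $E_x$, whence $\pi(E)=x''$.
Since $E\cap S'$ is a surface, the observation applies and gives the exceptional locus.

Fact~\ref{IW} on $\tilde E$ gives $3+1\geq3-\tilde E\cdot\ell_1$. Therefore
$$0>\mu^*E\cdot\ell_1=\tilde E\cdot\ell_1+\tfrac12(\tilde E\cdot\ell)(E_x\cdot\ell_1),\qquad\tilde E\cdot\ell_1\geq-1.$$
As $\tilde E\cdot\ell$ and $E_x\cdot\ell_1$ are positive integers, (\ref{matrix}) follows.
\end{step}

\begin{step}
We check that $\mu''$ is a model. The divisor $L$ descends by $(\dagger)$. Nontrivial fibers of $\pi$ have dimension at least two and $S'$ is
$\pi$-ample, so (M1) holds. Since $(A'-\lambda S')\cdot R=0$, (M3) will follow from (M2).

Let $D''$ be a Weil divisor on $X''$ with proper transform $D'$. Choose $\alpha\in\Q$ with $(D'+\alpha E)\cdot R=0$, and set
$D:=\mu^*(D'+\alpha E)$. By Step~2 and the unimodularity of (\ref{matrix}), $2D$ is integral, and $D$ is integral except along the divisors over
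the half points of $X''$. Thus $\lfloor D\rfloor$ is $\mu''$-nef and is numerically trivial on all other fibers.
Applying $(\dagger)$ to $2D$ and to $\lfloor D\rfloor$ gives (M2).\qedhere
\end{step}
\end{proof}

\section{Main theorem for fourfolds}

Fix a model $\mu:X\to X'$ as in Proposition~\ref{mmp}. By (M1), $\rho_m$ is the restriction map $H^0(X',mL')\to H^0(S',mL')$,
and $g$ factors through a contraction $g':S'\to T$. For $j\in\Z$, set
$$I_j:=\MO_{X'}(-jS'),\qquad\mathcal G_j:=I_j/I_{j+1},\qquad N_j:=\lfloor j\mu^*S'\rfloor|_S,$$
where $N_j$ is the restriction of a line bundle.

\begin{lem}\label{layers}
We have $\mathcal G_j\simeq\mu_*\MO_S(N_{-j})\simeq\mu_*\MO_S(-N_j)$.
If $j\mu^*S'|_S$ is $g$-nef, then so is $N_j$.
\end{lem}

\begin{proof}
For either rounding $N$ of $-j\mu^*S'$, we have $\mu_*\MO_X(N)=I_j$, and the map $I_j\to\mu_*\MO_S(N)$ has kernel $I_{j+1}$.
It is surjective away from the half points because $S'$ is normal and Cartier there. It is surjective at a half point because $R^1\mu_*$ of
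every line bundle vanishes there, by formal functions on $\PP^3$.

For odd $j$, we have $N_j=j\mu^*S'|_S-\frac12\sum F_x$. On the curves given by Lemma~\ref{planes}, its degree is an integer which is at least
$-\frac12$. This proves the second assertion.
\end{proof}

\begin{prop}\label{caseI}
In case {\rm(I)}, $\rho_m$ is surjective for every $m\gg0$.
\end{prop}

\begin{proof}
Lemma~\ref{layers}, Proposition~\ref{vanishing} and the Leray spectral sequence give
\begin{equation}\label{G}
R^1g'_*(\mathcal G_j(iL'))=0\qquad(j\geq0,\ i\in\Z).
\end{equation}
By Lemma~\ref{cone}, $aL'-2S'$ is nef for $a\gg0$. Its restriction to $S'$ is then semi-ample by Proposition~\ref{contraction}.
So $\mathcal G_{j_0}$ is generated over $T$ for some even $j_0>0$.

\setcounter{step}{0}
\begin{step}
We check that Proposition~\ref{criterion} applies to $X'$, $L'$ and $W_t:=g'^{-1}(t)$, for every closed point $t\in T$.

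Over an affine neighborhood of $t$, (\ref{G}) shows that sections of $\mathcal G_j(iL')$ lift compatibly to $(I_j/I_l)(iL')$ for all $l>j$.
Lift a trivialization of $L'|_{S'}$, generators of the ideal of $t$, and generators of $\mathcal G_{j_0}$. This gives condition (2).

Taking $p^e$-th powers, we find, for some large $a$, sections of $aL'$ on the scheme $2S'$ whose common zero scheme $W$ has support $W_t$.
For a curve $\gamma$ not contained in $S'$, we have $a\deg\gamma^*L'\geq\deg\gamma^*(2S')\geq\deg\gamma^{-1}(W)$.
For a curve in $S'$ but not in $W$, one of these sections gives the same inequality. This is condition (1).
\end{step}

\begin{step}
We construct a morphism having the $W_t$ as fibers.

By noetherianity, we can choose $m_1$ such that both the base locus $B$ of $|m_1L'|$ and the equivalence relation on $X'\setminus B$ defined by
this linear system are minimal. By Proposition~\ref{criterion}, $B$ misses $S'$, and $|m_1L'|$ separates $W_t$ from every other point of
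$X'\setminus B$.

Let $\tilde X$ be the normalized blowup of the base ideal, which we identify with $X'$ near $S'$. Let $\psi:\tilde X\to Z$ be the Stein
factorization of the resulting morphism. Then every $W_t$ is a whole fiber of $\psi$. On $\tilde X$ we have $m_1L'\sim\psi^*H+G$, where $H$ is an
ample Cartier divisor and $G\geq0$ is disjoint from $S'$.
\end{step}

\begin{step}
Let $z:=\psi(W_t)$ and $0\leq i<m_1$. By (\ref{G}), the map $R^1\psi_*I_j(iL')\to R^1\psi_*I_1(iL')$ is surjective for every $j\geq1$.
For each $l$, we have $I_j\subset\mathfrak m_z^lI_1$ for $j\gg0$, because $W_t\subset S'$.
By formal functions, $R^1\psi_*I_1(iL')$ therefore vanishes at $z$.

Hence $\psi_*\MO_{\tilde X}(iL')\to\psi_*\MO_{S'}(iL')$ is surjective. By Serre vanishing,
$$H^0(\tilde X,iL'+j\psi^*H)\to H^0(S',(i+jm_1)L')$$
is surjective for $j\gg0$. Multiplying by the section defining $jG$ completes the proof.\qedhere
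\end{step}
\end{proof}

\begin{prop}\label{caseII}
In case {\rm(II)}, $\rho_m$ is surjective for every $m\geq1$.
\end{prop}

\begin{proof}
Let $G$ be the generic fiber of the nef reduction of $M'$, and set $r:=\dim G\geq1$.
Its field of constants has transcendence degree $4-r$ over $k$.
All curves in a very general fiber lie in $R$. So $S'|_G$ and $A'|_G$ are ample, and $L'|_G\equiv0$.
If $r\leq3$, then $G$ and $S_G:=S'\cap G$ are regular, because $X'$ and $S'$ have isolated singularities.

\setcounter{step}{0}
\begin{step}
We show that $H^1(G,mL'-S')=0$.

For $r=1$, this follows from duality, since $\deg(K_G+S_G)<0$. For $r=2$, it is Lemma~\ref{index-two}.

For $r\geq3$, we have $H^1(G,mL'-jS')=0$ for large even $j$, as $G$ is normal. By descending induction, it suffices to prove
$H^1(G,\mathcal G_j(mL'))=0$ for $j\geq1$. If $r=3$, this follows from Fact~\ref{tame} and Lemma~\ref{dP} for the del Pezzo surface $S_G$.

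If $r=4$, then $L\equiv0$, $S$ is Fano and $S'$ is ample. By Lemma~\ref{layers}, the group embeds in $H^1(S,mL-N_j)$, and $N_j$ is nef.
Either $N_j=j\mu^*S'|_S$ is big, or $N_j$ is ample on some plane $F_x$. So $N_j^2\not\equiv0$ and Fact~\ref{fano} applies.
\end{step}

\begin{step}
Let $0\neq s\in H^0(S',mL')$. By Step~1, $s|_{S_G}$ extends to a section $\tilde s$ on $G$. It vanishes nowhere on $G$, since $L'|_G\equiv0$.
Regard $\tilde s$ as a rational section on $X'$, and write $\operatorname{div}\tilde s=D_0-D_\infty$ without common components.
Each component misses a general fiber and so has degree zero on $R$.

Suppose $D_\infty\neq0$, and choose $x\in D_\infty\setminus D_0$. By specializing curves in general fibers, we find a curve $C$ in $R$ through $x$.
The intersection numbers force $C\subset D_\infty$ and $C\cap D_0=\emptyset$. Since $S'\cdot C>0$, there is a point $y\in C\cap S'$.
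Then $1/\tilde s$ is regular at $y$ and vanishes there. This contradicts $s\cdot(1/\tilde s)|_{S'}=1$. Hence $\tilde s$ is regular and extends $s$.\qedhere
\end{step}
\end{proof}

\begin{thm}\label{main}
Let $X$ be a smooth projective variety with $\dim X\leq4$. Let $S$ be a smooth prime divisor and $A$ an ample Cartier divisor such that
$K_X+S+A$ is nef. Then $\rho_m$ is surjective for every $m\gg0$.
\end{thm}

\begin{proof}
Replacing $(X,S,A)$ by $(X\times\PP^1,S\times\PP^1,A\boxtimes\MO(2))$ does not change $\rho_m$. So we may assume $\dim X=4$.
Now combine Propositions~\ref{mmp}, \ref{caseI} and~\ref{caseII}.
\end{proof}

\begin{cor}\label{threefolds}
Let $X$ be a smooth projective threefold, $S$ a smooth prime divisor and $A$ an ample Cartier divisor.
Then $\rho_m$ is surjective for every $m\gg0$.
\end{cor}

\begin{proof}
We may assume $\kappa(S,L|_S)\geq0$. Then $L|_S$ is nef, because a curve $C\subset S$ with $L\cdot C<0$ would have $C^2<0$ and $K_S\cdot C\leq-2$.

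By Theorem~\ref{main}, we may assume that there is an $L$-negative extremal ray $R$. It does not come from $S$, so $S\cdot R\geq0$.
Every curve $C$ in $R$ satisfies $-K_X\cdot C\geq2+S\cdot C$. If $S\cdot R>0$, then by Fact~\ref{rays} the contraction of $R$ has a fiber of
dimension at least two, and this fiber contains a curve of $S$. That is impossible, so the curves in $R$ are disjoint from $S$.

By Fact~\ref{rays} again, $R$ gives the blowup $\phi:X\to\bar X$ of a smooth point outside $\phi(S)$, and $A$ restricts to $\MO(1)$ on the
exceptional plane $E$. Then $\phi_*A$ is ample and $L=\phi^*\phi_*L+E$. We conclude by induction on $\rho(X)$.
\end{proof}

\section{Counterexamples in higher dimensions}

We finish by showing that the bound on the dimension in Theorem~\ref{main} is sharp.

\begin{thm}\label{cex}
For every $n\geq2p+1$, there are a smooth projective $n$-fold $X$, a smooth prime divisor $S$ and an ample Cartier divisor $A$ such that
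$L=K_X+S+A$ is semi-ample and
$$h^0(S,mL)=p\cdot h^0(X,mL)>0\quad\text{for every }m\geq1.$$
\end{thm}

\begin{proof}
Taking products with $\PP^1$ as above, we may assume $n=2p+1$.
Let $C$ be a supersingular elliptic curve and set $B:=C^{p+1}$.
Let $\partial_0,\dots,\partial_p$ be nonzero invariant vector fields on the factors. They commute and satisfy $\partial_i^p=0$.
Let $y_0,\dots,y_p$ be coordinates on $\PP^p$.

The vector field $\sum y_i\partial_i$ spans a $p$-closed subbundle $\mathcal F\simeq\MO_{\PP^p}(-1)$ of the Lie algebra of $\PP^p\times B$ over $\PP^p$.
It corresponds to a finite flat subgroup scheme of order $p$. Let $q:\PP^p\times B\to X$ be the quotient.
Then $X$ is an abelian scheme over $\PP^p$, so it is smooth and projective of dimension $2p+1$.
The canonical bundle formula for such a quotient (\cite{Eke}, \cite{RS}) gives
$$q^*\omega_X\simeq\omega_{\PP^p\times B}\otimes\mathcal F^{1-p}\simeq\MO_{\PP^p}(-2).$$
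Let $S\subset X$ be the inverse image of the hyperplane $\{y_0=0\}$. It is a smooth prime divisor.

The relative Frobenius $B\to B^{(p)}$ induces a morphism $f:X\to B^{(p)}$. Take an ample divisor $H$ on $B^{(p)}$ and set $A:=f^*H-K_X-S$.
Then $q^*A$ is the exterior product of $\MO_{\PP^p}(1)$ and an ample line bundle on $B$. So $A$ is ample, and $L=f^*H$ is semi-ample.

The sheaf $f_*\MO_X$ consists of the local functions on $B$ killed by $\sum y_i\partial_i$, that is, by every $\partial_i$.
Hence $f_*\MO_X=\MO_{B^{(p)}}$. The quotient commutes with base change on $\PP^p$, so $f_*\MO_S$ consists of the functions killed by
$\partial_1,\dots,\partial_p$. Hence $f_*\MO_S=\varphi_*\MO$, where
$$\varphi:C\times(C^{(p)})^p\to B^{(p)}$$
is the isogeny of degree $p$ given by Frobenius on the first factor. By Riemann--Roch and vanishing on abelian varieties,
$$h^0(S,mL)=h^0(m\varphi^*H)=p\cdot h^0(mH)=p\cdot h^0(X,mL).$$
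This proves the theorem.
\end{proof}

\end{document}
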